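\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\title[The mirror formula for minimal log discrepancies]{A short proof of the mirror formula for minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esser proved that the quotient of a quasismooth Calabi--Yau hypersurface of Delsarte type by its toric automorphism group has minimal log discrepancy equal to the smallest weight of the mirror divided by the degree of the mirror. We deduce this from one identity between residue forms, with no classification of the equations and no local analysis of singularities. As applications, we find a crepant birational model of the quotient on projective space and extend the formula to all subgroups of the toric automorphism group.
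\end{abstract}

\maketitle

\section{Introduction}

A projective pair $(X,D)$ is called \textit{Calabi--Yau} when a positive multiple of $K_X+D$ is a principal divisor. A basic question is how small the minimal log discrepancy (mld) of a klt Calabi--Yau variety of given dimension can be. The conjecturally extreme examples are finite quotients of weighted projective hypersurfaces \cite{Esser,ET}. The tool for computing their mld is the following theorem of Esser \cite[Theorem 3.1]{Esser}, which involves the Berglund--H\"ubsch--Krawitz (BHK) mirror \cite{BH,Krawitz}.

\begin{theorem}[Theorem \ref{main}]
Let $V\subset\PP(a_0,\ldots,a_{n+1})$ be a well-formed quasismooth Calabi--Yau hypersurface of Delsarte type, with toric automorphism group $\Aut_T(V)$, mirror weights $a_0^{\T},\ldots,a_{n+1}^{\T}$ and mirror degree $d^{\T}$. Then the quotient pair satisfies
$$\mld(V/\Aut_T(V))=\frac{\min\{a_0^{\T},\ldots,a_{n+1}^{\T}\}}{d^{\T}}.$$
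\end{theorem}

Esser's is the only earlier proof of the general statement that we know. It first describes the singularities of hypersurfaces in fake weighted projective stacks. It then invokes the Kreuzer--Skarke classification \cite{KS} into Fermat, loop and chain polynomials, inverts their exponent matrices explicitly, and studies the lattice points in the cones attached to two kinds of strata. The proof given here needs none of these steps. It takes about a page and has no cases.

The idea is to compute on a different birational model. The $n+2$ monomials in the equation of $V$ identify the quotient birationally with the hyperplane $\{y_0+\cdots+y_{n+1}=0\}\subset\PP^{n+1}$. Omitting any one coordinate makes this hyperplane a toric $\PP^n$, with an invariant volume form $\sigma_i$. By the definition of the mirror weights, $\prod_i\sigma_i^{a_i^{\T}}$ pulls back to a power of the holomorphic volume form of $V$. This gives every log discrepancy of the quotient at once.

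Monomial maps of this kind go back to Shioda \cite{Shioda}. Koll\'ar \cite[Theorem 39]{Kollar} and Urz\'ua--Y\'a\~nez \cite[Section 2]{UY} used the map to a hyperplane for loop polynomials, and Bini--van Geemen--Kelly \cite[Section 2.7]{BGK} pulled back residue forms along Shioda's maps. Closest to our argument is the work of Bini \cite[Sections 2.2 and 3.2]{Bini}. He used the relation \eqref{monomials} below to present a quotient of $V$, birationally, as a cyclic cover of the hyperplane, and he identified its holomorphic form. Related methods give the birationality of BHK mirrors \cite{Shoemaker,Kelly}. For Esser's particular examples, Esser and Totaro \cite{ET} observed that the mld can also be read off from a crepant birational pair. Our contribution is the use of the hyperplane model to compute log discrepancies in general.

Section \ref{background} recalls the definitions and the textbook facts we use. Section \ref{proofsection} proves the theorem. Section \ref{applications}, on which the proof does not depend, draws further consequences from the method.

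\section{Notation and Background}
\label{background}

All varieties are defined over $\C$, and $n\geq 1$.

\subsection{Log discrepancies and differential forms}
\label{forms}

A \textit{pair} $(X,D)$ is a normal projective variety with an effective $\Q$-divisor such that $K_X+D$ is $\Q$-Cartier. A \textit{divisor over} $X$ is a prime divisor $E$ on a normal variety $X'$ with a proper birational morphism $\mu\colon X'\to X$. We identify $E$ with its valuation $\ord_E$, so birational projective varieties have the same divisors over them. The \textit{log discrepancy} of $E$ is
$$a_E(X,D)\coloneqq 1+\ord_E\bigl(K_{X'}-\mu^*(K_X+D)\bigr),$$
and $\mld(X,D)$ is the infimum over all $E$, exceptional or not. The pair is \textit{klt} if all its log discrepancies are positive.

Let a finite group $G$ act faithfully on a klt projective variety $Y$, with quotient map $\pi\colon Y\to X$. The \textit{quotient pair} $Y/G$ is $(X,D)$ with $D=\sum_P(1-1/e_P)P$, where $e_P$ is the ramification index of $\pi$ over the prime divisor $P$. It satisfies $K_Y=\pi^*(K_X+D)$, and hence is klt \cite[Proposition 5.20]{KM}.

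An \textit{$r$-canonical form} is a nonzero rational section of the $r$th tensor power of the canonical sheaf, for some $r\geq1$. Products and powers of such forms are tensor products and powers. If $F$ is a prime divisor lying above $P$ with ramification index $e$, under a finite surjective morphism $\pi$ of normal varieties, the Riemann--Hurwitz formula for an $r$-canonical form $\eta$ reads
\begin{equation}
\label{RH}
r+\ord_F(\pi^*\eta)=e\,(r+\ord_P\eta).
\end{equation}
The next two lemmas are standard.

\begin{lemma}
\label{discrepancy}
Let $(X,D)$ be a pair and $\eta$ an $r$-canonical form with $\dv_X\eta=-rD$. Then $a_E(X,D)=1+\frac1r\ord_E\eta$ for every divisor $E$ over $X$. For a quotient pair $Y/G$, the hypothesis holds if $\dv_Y(\pi^*\eta)=0$.
\end{lemma}

\begin{proof}
Write $\eta=h\tau^r$ for a rational function $h$ and a $1$-canonical form $\tau$, and use $\tau$ to define $K_X$ and $K_{X'}$. Then $K_X+D=-\frac1r\dv_X h$, so $K_{X'}-\mu^*(K_X+D)=\frac1r\dv_{X'}\eta$. In the last statement, \eqref{RH} gives $\ord_P\eta=-r(1-1/e_P)$ for every $P$.
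\end{proof}

\begin{lemma}
\label{simplepole}
Let $z_1,\ldots,z_n$ be nonzero rational functions on a variety $X$ of dimension $n$. Then $\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}$ has at most a simple pole along any divisor $E$ over $X$.
\end{lemma}

\begin{proof}
At the generic point of $E$, write $z_k=u_kt^{c_k}$ with $u_k$ a unit and $t$ a uniformizer. Then $\frac{dz_k}{z_k}=\frac{du_k}{u_k}+c_k\frac{dt}{t}$, and $dt\wedge dt=0$.
\end{proof}

We also use the Poincar\'e residue. Let $Z$ be a normal prime divisor in a normal variety $Y$, such that $Z\cap\operatorname{Sing}Y$ has codimension at least $2$ in $Z$. Let $\Theta$ be a $1$-canonical form on $Y$ with a simple pole along $Z$. Away from a subset of codimension $2$ in $Z$, there are local coordinates in which $Z=\{z_0=0\}$ and $\Theta=g\,\frac{dz_0}{z_0}\wedge dz_1\wedge\cdots\wedge dz_n$, and then $\Res_Z\Theta=g|_Z\,dz_1\wedge\cdots\wedge dz_n$. This expression shows that residues commute with \'etale pullback, and that
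\begin{equation}
\label{adjunction}
\dv_Z(\Res_Z\Theta)=(\dv_Y\Theta+Z)|_Z.
\end{equation}

\subsection{Hypersurfaces in weighted projective space}

The space $\PP=\PP(a_0,\ldots,a_{n+1})$ is a toric variety with torus $T=(\C^*)^{n+2}/\C^*$. As on any normal toric variety, a nonzero invariant top form on the torus has a simple pole along each boundary divisor, here the $\{x_j=0\}$, and no other zeros or poles \cite[Section 4.3]{Fulton}.

Let $V=\{f=0\}\subset\PP$ have degree $d$. It is \textit{well-formed} if any $n+1$ of the weights have no common factor and $V\cap\operatorname{Sing}\PP$ has codimension at least $2$ in $V$. The first condition says that $\C^*$ acts freely in codimension $1$ on $\C^{n+2}$. Thus the divisor on $\PP$ of a quotient of two polynomials of equal degree is given by their factorizations.

The hypersurface is \textit{quasismooth} if the partial derivatives of $f$ have no common zero outside the origin. Then $f$ is irreducible, since two factors would have a common zero outside the origin. Moreover $V$ has quotient singularities \cite[Theorem 3.1.6]{Dolgachev}, so it is normal and klt. For well-formed quasismooth $V$, the Calabi--Yau condition is $d=\sum_j a_j$. The \textit{toric automorphism group} $\Aut_T(V)$ is the stabilizer of $V$ in $T$. Equivalently, it is the image in $T$ of the group of diagonal matrices preserving $f$.

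\subsection{Mirror weights}

We say that $f$, or $V$, is of \textit{Delsarte type} if
$$f=\sum_{i=0}^{n+1}c_im_i,\qquad m_i=\prod_{j=0}^{n+1}x_j^{a_{ij}},\qquad c_i\in\C^*,$$
and the matrix $A=(a_{ij})$ has nonzero determinant. Then $(m_0,\ldots,m_{n+1})$ is a surjective endomorphism of $(\C^*)^{n+2}$, so after scaling the variables we may assume that every $c_i$ is $1$.

The \textit{mirror charges} are the entries of the row vector
$$(q_0^{\T},\ldots,q_{n+1}^{\T})\coloneqq(1,\ldots,1)A^{-1}.$$
The \textit{mirror degree} $d^{\T}$ is their least common denominator, and the \textit{mirror weights} are the integers $a_i^{\T}=d^{\T}q_i^{\T}$. The definition says that $\sum_i a_i^{\T}a_{ij}=d^{\T}$ for each $j$, that is,
\begin{equation}
\label{monomials}
\prod_{i=0}^{n+1}m_i^{a_i^{\T}}=(x_0\cdots x_{n+1})^{d^{\T}}.
\end{equation}
When $d=\sum_j a_j$, comparing degrees in \eqref{monomials} gives $\sum_i a_i^{\T}=d^{\T}$, or $\sum_i q_i^{\T}=1$.

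\section{Log Discrepancies of the Quotient}
\label{proofsection}

\begin{theorem}[Esser]
\label{main}
If $V\subset\PP(a_0,\ldots,a_{n+1})$ is a well-formed quasismooth Calabi--Yau hypersurface of Delsarte type, then
$$\mld(V/\Aut_T(V))=\frac{\min\{a_0^{\T},\ldots,a_{n+1}^{\T}\}}{d^{\T}}.$$
\end{theorem}

\begin{proof}
Put $G=\Aut_T(V)$. Let $\PP^{n+1}$ be ordinary projective space, with coordinates $y_0,\ldots,y_{n+1}$ and torus $T'$, and set
$$H=\{y_0+\cdots+y_{n+1}=0\}\cong\PP^n,\qquad H_i=H\cap\{y_i=0\}.$$

\textbf{Step 1}: \textit{The quotient is birational to $H$.} The $m_i$ have equal degree and $\det A\neq0$, so
$$\varphi\colon T\to T',\qquad x\mapsto(m_0(x):\cdots:m_{n+1}(x))$$
is a surjective homomorphism between tori of the same dimension. It is therefore the \'etale quotient by its finite kernel. An element $t$ is in the kernel exactly when it multiplies all the $m_i$ by the same scalar, that is, when it preserves $V$. So $\ker\varphi=G$. Since $V\cap T=\varphi^{-1}(H\cap T')$, we obtain $(V\cap T)/G=H\cap T'$. Let $(X,D)$ be the quotient pair $V/G$ and $\pi\colon V\to X$ the quotient map. We have identified dense open subsets of $X$ and $H$ in such a way that $\pi=\varphi$ on $V\cap T$.

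\textbf{Step 2}: \textit{An identity of forms.} Choose a nonzero invariant top form $\theta$ on $T'$. Then $\varphi^*\theta$ is a nonzero invariant top form on $T$. Since $d=\sum_j a_j$, the fraction $x_0\cdots x_{n+1}/f$ is a rational function on $\PP$. Define
$$\omega=\Res_V\left(\frac{x_0\cdots x_{n+1}}{f}\,\varphi^*\theta\right),\qquad
\sigma_i=\Res_H\left(\frac{y_i}{y_0+\cdots+y_{n+1}}\,\theta\right).$$
The forms in parentheses have divisors $-V$ and $-H-\sum_{k\neq i}\{y_k=0\}$, respectively. As $V$ is normal and well-formed, \eqref{adjunction} applies to both and gives
\begin{equation}
\label{divisors}
\dv_V\omega=0,\qquad \dv_H\sigma_i=-\sum_{k\neq i}H_k.
\end{equation}
Because $\varphi$ is \'etale,
$$\pi^*\sigma_i=\Res_V\left(\frac{m_i}{f}\,\varphi^*\theta\right)=\frac{m_i}{x_0\cdots x_{n+1}}\,\omega.$$
Raise this to the power $a_i^{\T}$ and multiply over $i$. By \eqref{monomials} and $\sum_i a_i^{\T}=d^{\T}$, the monomials cancel, leaving
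\begin{equation}
\label{identity}
\pi^*\eta=\omega^{d^{\T}},\qquad\text{where}\quad\eta\coloneqq\prod_{i=0}^{n+1}\sigma_i^{a_i^{\T}}.
\end{equation}

\textbf{Step 3}: \textit{The minimum.} By \eqref{divisors} and \eqref{identity}, Lemma \ref{discrepancy} applies to the $d^{\T}$-canonical form $\eta$. Since $\sum_i q_i^{\T}=1$, it gives, for every divisor $E$ over $X$,
\begin{equation}
\label{formula}
a_E(X,D)=\sum_{i=0}^{n+1}q_i^{\T}\,\ell_i(E),\qquad\text{where}\quad\ell_i(E)\coloneqq1+\ord_E\sigma_i\in\Z.
\end{equation}
By \eqref{divisors}, $\ell_i(H_k)$ is $1$ if $i=k$ and $0$ otherwise. Thus $a_{H_k}(X,D)=q_k^{\T}$. So every mirror charge is a log discrepancy, and it is positive because $(X,D)$ is klt.

The $y_k$ with $k\neq i$ are homogeneous coordinates on $H$. In corresponding affine coordinates, $\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n}$ has the same divisor as $\sigma_i$, so the two forms differ by a constant factor. Hence $\ell_i(E)\geq0$ for all $i$ and $E$, by Lemma \ref{simplepole}. For a given $E$ these integers are not all zero, since $a_E(X,D)>0$. Now \eqref{formula} shows that $a_E(X,D)\geq\min_i q_i^{\T}$, and equality holds for one of the $H_k$.
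\end{proof}

That log discrepancies are nonnegative integer combinations of the mirror charges is also the main point of the local analysis in \cite{Esser}. Formula \eqref{formula} gives a global meaning to the coefficients.

\section{Applications}
\label{applications}

We keep the notation of Section \ref{proofsection}. Two pairs are \textit{crepant birational} if some birational map between them preserves all log discrepancies.

\begin{proposition}
The pair $V/\Aut_T(V)$ is crepant birational to $\bigl(\PP^n,\sum_i(1-q_i^{\T})H_i\bigr)$, where $H_0,\ldots,H_{n+1}$ are hyperplanes in general position.
\end{proposition}

\begin{proof}
By \eqref{divisors}, $\dv_H\eta=-d^{\T}\sum_i(1-q_i^{\T})H_i$. So Lemma \ref{discrepancy} computes the log discrepancies of both pairs from the same form $\eta$.
\end{proof}

In particular, the crepant birational class of the quotient depends only on the mirror weights. For a Fermat polynomial the birational map is an isomorphism, as in the discussion of Liu's example in \cite[Section 4]{Esser}.

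Theorem \ref{main} concerns the full group $G$, whereas the even-dimensional varieties of small mld in \cite[Section 4]{Esser} are quotients by a subgroup of index $2$. The same method handles every subgroup. For a column vector $\ell\in\Z^{n+2}$, let $g_\ell\in T$ be the class of $\exp(2\pi\sqrt{-1}\,A^{-1}\ell)$, with the exponential taken entrywise. The map $\ell\mapsto g_\ell$ identifies $G=\ker\varphi$ with the quotient of $\Z^{n+2}$ by the columns of $A$ and the vector $(1,\ldots,1)$.

\begin{proposition}
\label{subgroups}
Let $\Gamma\subset G$ be a subgroup. Let $S$ be the set of nonzero $\ell\in\Z_{\geq0}^{n+2}$ such that $g_\ell\in\Gamma$ and at least two entries of $\ell$ vanish. Then
$$\mld(V/\Gamma)=\min\Bigl\{1,\ \min_{\ell\in S}\sum_i q_i^{\T}\ell_i\Bigr\}.$$
\end{proposition}

\begin{proof}
Pull the $\sigma_i$ back to $V/\Gamma$. As in Step 3, a divisor $F$ over $V/\Gamma$ has log discrepancy $\sum_i q_i^{\T}\ell_i(F)$, where the integers $\ell_i(F)=1+\ord_F\sigma_i$ are nonnegative and not all zero.

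Let $M$ be the lattice of row vectors $u$ such that the Laurent monomial $x^u$ has degree $0$ and is $\Gamma$-invariant. These monomials are the characters of $T/\Gamma$. They generate the function field of $V/\Gamma$, and $g_\ell\in\Gamma$ if and only if $uA^{-1}\ell\in\Z$ for all $u\in M$. Put $N=|\det A|$. For $u\in M$, the entries of $w=uA^{-1}$ sum to $0$, because $x^u$ has degree $0$. Since $\sigma_i/\sigma_k=m_i/m_k$,
\begin{equation}
\label{characters}
(x^u)^N=\prod_i m_i^{Nw_i}=\prod_i\sigma_i^{Nw_i}.
\end{equation}
Hence $uA^{-1}\ell(F)=\ord_F x^u\in\Z$, and so $g_{\ell(F)}\in\Gamma$. If $F$ has log discrepancy less than $1$, then some $\ell_i(F)$ is zero. As $\sum_i\sigma_i=0$, the minimum of the $\ell_i(F)$ is attained at least twice, so $\ell(F)\in S$. This proves the inequality $\geq$.

The mld is at most $1$, as any prime divisor on $V/\Gamma$ shows. Now take $\ell\in S$, say with $\ell_0=\ell_{n+1}=0$, and write $\ell=c\ell'$ with $\ell'$ primitive and $c\geq1$. Let $E$ be the toric divisor over $H$ with weights $\ell'_1,\ldots,\ell'_n$ in the coordinates $z_i=y_i/y_0$, $1\leq i\leq n$. Along $E$, the form $\sigma_{n+1}$ has a simple pole and the function $y_{n+1}/y_0=-1-\sum_i z_i$ has order $0$. Therefore $\ell(E)=\ell'$.

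Let $F$ be a divisor over $V/\Gamma$ lying above $E$, with ramification index $e$. For $u\in M$, \eqref{characters} shows that $(x^u)^N$ is a function on $H$ whose order along $E$ lies in $\frac Nc\Z$. After adjoining a $c$th root $\rho$ of a uniformizer of $E$, each $x^u$ is thus a power of $\rho$ times an $N$th root of a unit. Roots of units generate unramified extensions, so $e\leq c$. By \eqref{RH}, $\ell(F)=e\ell'$, and so the log discrepancy of $F$ is at most $\sum_i q_i^{\T}\ell_i$.
\end{proof}

For example, consider the surface
$$V=\{x_0^2+x_1^3x_3+x_1x_2^5+x_2x_3^{19}=0\}\subset\PP(11,7,3,1)$$
from \cite[Section 4]{Esser}. Its mirror charges are $\frac1{26}(13,7,5,1)$, and $G$ has order $26$. Every column of $A$ has even sum, as does $(1,1,1,1)$. So the subgroup $\Gamma$ of order $13$ consists of the $g_\ell$ with $\sum_i\ell_i$ even. The minimum in Proposition \ref{subgroups} is attained at $\ell=(0,0,0,2)$, which recovers the known value $\mld(V/\Gamma)=\frac1{13}$.

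\end{document}
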